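\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\om}{\Omega}
\newcommand{\ga}{\Gamma}
\newcommand{\gat}{{\Gamma_{\!t}}}
\newcommand{\gan}{{\Gamma_{\!n}}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\rt}{\mathbb{R}^{3}}
\newcommand{\zt}{\mathbb{Z}^{3}}
\newcommand{\RM}{\mathbb{RM}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Lt}{\mathsf{L}^{2}}
\newcommand{\Ci}{\mathsf{C}^{\infty}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Hw}{\boldsymbol{\mathsf{H}}}
\newcommand{\Hr}{\widehat{\mathsf{H}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
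\newcommand{\scp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\symGrad}{symGrad}
\DeclareMathOperator{\RotRot}{RotRot}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\RotRott}{\RotRot^{\top}}

\title[The Elasticity Complex beyond Strong Lipschitz Domains]
{The Elasticity Complex with Mixed Boundary Conditions\\ beyond Strong Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{elasticity complex, mixed boundary conditions, regular decompositions,
compact embeddings, weak Lipschitz domains, H\"older domains, linear local contractibility}

\begin{document}

\begin{abstract}
We consider bounded domains in $\rt$ whose boundary is a topological surface,
split into two parts along finitely many Jordan curves.
We prove that the elasticity complex has regular decompositions of all Sobolev orders,
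with regular parts defined on $\rt$, if and only if the surface and the curves
are linearly locally contractible. This covers all weak Lipschitz pairs and many fractal ones.
For such pairs the complex with mixed boundary conditions is compact,
weak and strong boundary conditions agree, and we compute the cohomology.
We also prove compactness for boundaries which are H\"older graphs of any exponent $\alpha>1/2$.
The bound $1/2$ is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

The subject of this paper is the \emph{elasticity complex}
$$\Lt(\om)\xrightarrow{\ \symGrad\ }\Lt_{\mathbb{S}}(\om)
\xrightarrow{\ \RotRott\ }\Lt_{\mathbb{S}}(\om)\xrightarrow{\ \Div\ }\Lt(\om)$$
on a bounded domain $\om\subset\rt$ with rough boundary $\ga$.
The operators carry boundary conditions on a part $\gat$ of $\ga$,
and their adjoints on the complementary part $\gan$.
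The two parts meet along an interface $\gamma$.

A Hilbert complex with operators $\A_{q}$ is \emph{compact} if all spaces
$D(\A_{q})\cap D(\A_{q-1}^{*})$ embed compactly into the underlying Hilbert spaces.
Closed ranges, Helmholtz type decompositions, and Friedrichs/Poincar\'e type estimates
then follow from the FA-ToolBox, see \cite{PS1}. For elasticity the central embedding is
\begin{align}
\label{cpt}
\Hs_{\gat}(\RotRott,\om)\cap\eps^{-1}\Hs_{\gan}(\Div,\om)\incl\Lt_{\mathbb{S}}(\om).
\end{align}
Pauly and Schomburg \cite{PS2} proved its compactness for \emph{strong Lipschitz pairs} $(\om,\gat)$.
They deduced it from \emph{regular decompositions} such as
$$\Hs^{k}_{\gat}(\RotRott,\om)=\Hs^{k+2}_{\gat}(\om)+\symGrad\Hs^{k+1}_{\gat}(\om),\qquad k\geq0.$$

We extend both results. A set is \emph{linearly locally contractible} (LLC)
if each of its small balls can be contracted inside a concentric ball of comparable radius.
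For a topological surface $\ga$ and a finite union $\gamma$ of disjoint Jordan curves we show:
\begin{itemize}
\item[\bf(i)]
The regular decompositions hold for empty, mixed, and full boundary conditions,
with regular parts defined on $\rt$, \emph{if and only if} $\ga$ and $\gamma$ are LLC
(Theorem \ref{theo:char}).
\item[\bf(ii)]
In this case, in particular for all \emph{weak Lipschitz pairs},
the embedding \eqref{cpt} and its higher order versions are compact (Theorem \ref{theo:cpt}).
Weak and strong boundary conditions agree (Corollary \ref{cor:ws}),
and the cohomology is $H^{q}(\ol{\om},\ol{\gat})\otimes\RM$,
where $\RM$ denotes the rigid motions (Theorem \ref{theo:coho}).
\item[\bf(iii)]
The complex remains compact if the boundary graphs of a strong Lipschitz pair
are replaced by H\"older graphs of exponent $\alpha>1/2$.
This fails for $\alpha=1/2$ (Theorem \ref{theo:hoelder}).
\end{itemize}
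Thus LLC characterises the regular decompositions, but it is not necessary for compactness.
We do not characterise all pairs with a compact complex.

The elasticity complex is not invariant under bi-Lipschitz maps, so the boundary cannot be flattened.
Instead, we build on each scale a smoothing operator which commutes with the complex,
and we connect consecutive scales by homotopies.
Topology provides the local potentials needed for this,
and a finiteness argument makes their bounds uniform.
Summation over the scales gives an identity $1=\cK+\A\cP+\cP\A$ with regularising operators $\cK$ and $\cP$.

For the de Rham complex, compactness and relative cohomology on weak Lipschitz pairs
are known from \cite{GMM,BPS}, and commuting smoothing operators from \cite{L1}.
For the elasticity complex, the results we know of require strong Lipschitz domains.
Besides \cite{PS2}, see \cite{PZ,PW} for empty or full boundary conditions,
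and \cite{AH,CH,Ch} for the BGG approach, whose analytic input is \cite{CM}.
The recent extension operators of \cite{L2} also rest on \cite{CM}.
More is known for the first operator alone.
Sobolev extension and Korn's inequality hold on uniform domains \cite{J,DM},
and Weck \cite{W} proved compactness for $\symGrad$ on domains with cusps of order less than two.
On the topological side, we use controlled retractions as in \cite{Se}
and a relative form of the metric duality of \cite{V}, cf.~\cite{AV,Y}.
Our construction of kernels is modelled on the classical method of acyclic carriers.
Potentials obtained by summing over scales appear in \cite{CMT} for special Lipschitz domains.

\section{Elasticity Complexes I}

\subsection{Notations and Preliminaries}

We write $B(x,r)$ for open balls, $d(x,X)$ for the distance with $d(x,\emptyset)=\infty$,
and $[X]_{r}:=\{y:d(y,X)\leq r\}$. The letter $c$ denotes generic constants.

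We call $(\om,\gat)$ a \emph{topological pair} if $\om\subset\rt$ is a domain,
$\ga:=\p\om=\p(\rt\setminus\ol{\om})$ is an orientable topological surface without boundary,
and $\ga$ is the disjoint union of $\gat$, $\gan$, and $\gamma$,
where $\ol{\gat}=\gat\cup\gamma$ and $\ol{\gan}=\gan\cup\gamma$ are topological surfaces with boundary $\gamma$.
The surface may be disconnected or wildly embedded, and $\gat$ or $\gan$ may be empty.

A \emph{modulus} is a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$
with $\omega(r)\geq r$ and $\omega(0+)=0$.
A closed set $X\subset\rt$ is \emph{$\omega$-contractible up to $R$} if the inclusion
$$X\cap B(x,r)\incl X\cap B\big(x,\omega(r)\big)$$
is homotopic to a constant for all $x\in X$ and $0<r\leq R$.
It is \emph{LLC} if this holds for some $R>0$ and some linear $\omega$.

\begin{defi}[LLC pairs and H\"older pairs]
\label{def:pairs}
A bounded topological pair $(\om,\gat)$ is called
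\begin{itemize}
\item[\bf(i)]
an LLC pair if $\ga$ and $\gamma$ are LLC,
\item[\bf(ii)]
an $\alpha$-H\"older pair, $0<\alpha\leq1$, if near each point of $\ol{\om}$
it coincides, after a Euclidean motion, with a model pair
$$\om'=\big\{x_{3}<\xi(x_{1},x_{2})\big\},\qquad
\ga_{\!t}'\in\big\{\emptyset,\ \p\om',\ \p\om'\cap\{x_{1}<\zeta(x_{2})\}\big\},$$
where $\xi$ is $\alpha$-H\"older on $\reals^{2}$ and $\zeta$ is Lipschitz on $\reals$.
\end{itemize}
\end{defi}

\begin{rem}[examples]
For $\alpha=1$ we recover the strong Lipschitz pairs.
For a weak Lipschitz pair \cite{BPS}, finitely many bi-Lipschitz charts
map $\ga$ to a plane and $\gamma$ to a line. Hence it is an LLC pair.
Further LLC pairs are a cube with a Koch snowflake $\gat$ inside one face,
and a prism over the Koch snowflake with its base as $\gat$.
\end{rem}

\subsection{Operators}
\label{sec:op}

Fields of \emph{degree} $0$ and $3$ are vector fields.
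Fields of degree $1$ and $2$ are symmetric tensor fields, and from now on we omit the index $\mathbb{S}$.
The operators
$$\A_{0}:=\symGrad,\qquad\A_{1}:=\RotRott,\qquad\A_{2}:=\Div$$
raise the degree by one and have the orders $m_{0}=1$, $m_{1}=2$, $m_{2}=1$.
We put $\A_{-1}:=0$ and $\A_{3}:=0$.
The formal adjoints are $\A_{q}^{\dagger}=(-1)^{q+1}\A_{2-q}$.
We often drop indices which are determined by the degree.
Let $\Pol_{N}$ denote the polynomial fields of polynomial degree at most $N$.

On a ball, the complex of smooth fields is exact in the degrees $1,2,3$,
and the kernel of $\A_{0}$ is the six-dimensional space $\RM\subset\Pol_{1}$, see, e.g., \cite{CHS}.
So the smooth fields form a fine resolution of the constant sheaf $\RM$.

By $H_{p}$ we denote singular homology, and by $H^{p}$ and $H^{p}_{c}$ sheaf cohomology
with arbitrary and with compact supports, all with real coefficients.
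Besides the usual exact sequences we need the following standard facts, see \cite{Br}.
\begin{itemize}
\item[\bf(T1)]
For locally closed $Z\subset\rt$, the complex of germs along $Z$ of smooth fields,
with compact support in $Z$, has the cohomology $H^{p}_{c}(Z)\otimes\RM$.
This is compatible with restriction to closed subsets and with extension by zero from open subsets.
\item[\bf(T2)]
For compact pairs $H^{p}(X,Y)=H^{p}_{c}(X\setminus Y)$,
and homotopic maps of compact pairs induce the same homomorphism.
\item[\bf(T3)]
For an oriented surface $W$ without boundary $H^{p}_{c}(W)\cong H_{2-p}(W)$,
compatibly with open inclusions.
\end{itemize}

\subsection{Sobolev Spaces}

Let $\Sigma\in\{\emptyset,\gat,\gan,\ga\}$ and $\Sigma':=\ga\setminus\ol{\Sigma}$.
The test space $\Ci_{\Sigma}(\om)$ consists of the restrictions to $\om$
of the fields in $\Ci_{c}(\rt\setminus\ol{\Sigma})$.
Its closures in $\Hs^{k}(\om)$ and in $\Hs(\A_{q},\om):=\{u\in\Lt(\om):\A_{q}u\in\Lt(\om)\}$
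are the spaces $\Hs^{k}_{\Sigma}(\om)$ and $\Hs_{\Sigma}(\A_{q},\om)$ with \emph{strong} boundary conditions.
They are contained in the spaces with \emph{weak} boundary conditions
\begin{align*}
\Hw^{k}_{\Sigma}(\om)&:=\big\{u\in\Hs^{k}(\om):
\scp{\p^{\beta}u}{\phi}=(-1)^{|\beta|}\scp{u}{\p^{\beta}\phi}
\quad\forall\,\phi\in\Ci_{\Sigma'}(\om),\ |\beta|\leq k\big\},\\
\Hw_{\Sigma}(\A_{q},\om)&:=\big\{u\in\Hs(\A_{q},\om):
\scp{\A_{q}u}{\phi}=\scp{u}{\A_{q}^{\dagger}\phi}\quad\forall\,\phi\in\Ci_{\Sigma'}(\om)\big\},
\end{align*}
where $\scp{\,\cdot\,}{\,\cdot\,}$ is the inner product of $\Lt(\om)$.

\subsection{Higher Order Sobolev Spaces}

For $k,l\geq0$ we use the Hilbert spaces
$$\Hs^{k,l}_{\Sigma}(\A_{q},\om)
:=\big\{u\in\Hs^{k}_{\Sigma}(\om)\cap\Hs_{\Sigma}(\A_{q},\om):\A_{q}u\in\Hs^{l}_{\Sigma}(\om)\big\}$$
and their weak counterparts $\Hw^{k,l}_{\Sigma}(\A_{q},\om)$.
The spaces of \cite{PS2} are those with $l=k$ and, for $q=1$, with $l=k-1$.

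Let $\Hs^{k}_{\Sigma}(\rt)$ be the closure of $\Ci_{c}(\rt\setminus\ol{\Sigma})$ in $\Hs^{k}(\rt)$.
Our \emph{regular spaces} are
$$\Hr^{k}_{\Sigma}(\om):=\big\{u|_{\om}:u\in\Hs^{k}_{\Sigma}(\rt)\big\}\subset\Hs^{k}_{\Sigma}(\om),$$
with the quotient norm. For LLC pairs the inclusion is an equality, see Corollary \ref{cor:ws}.

\subsection{Hilbert Complex and Dirichlet/Neumann Fields}

The \emph{elasticity Hilbert complex} consists of the closed operators $\A_{q,\gat}$ in $\Lt(\om)$
which act as $\A_{q}$ on $\Hs_{\gat}(\A_{q},\om)$.
By definition, $\A_{q,\gat}^{*}$ acts as $\A_{q}^{\dagger}$ on $\Hw_{\gan}(\A_{2-q},\om)$.
Throughout, $\eps$ is a symmetric and positive topological isomorphism
of the $\Lt(\om)$-fields of the degree in question.
We are interested in the embeddings
\begin{align}
\label{cptq}
\Hs_{\gat}(\A_{q},\om)\cap\eps^{-1}\Hw_{\gan}(\A_{3-q},\om)\incl\Lt(\om),\qquad q=0,\dots,3.
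\end{align}
Compactness for $q=1$ implies that of \eqref{cpt}. The \emph{Dirichlet/Neumann fields} are
$$\mathcal{H}^{q}_{\gat,\gan,\eps}(\om):=N(\A_{q,\gat})\cap\eps^{-1}N(\A_{q-1,\gat}^{*}).$$

\section{Elasticity Complexes II}

\subsection{Local Potentials and Smoothing Operators}
\label{sec:local}

We treat both classes of Definition \ref{def:pairs} at once. Let
$$\Lambda=\diag(a,a,b)\qquad\text{with integers}\quad2\leq b\leq a<b^{2}.$$
A topological pair is \emph{$\Lambda$-scalable} if, for one modulus $\omega$,
the sets $\Lambda^{j}\ga$ and $\Lambda^{j}\gamma$ are $\omega$-contractible up to $R_{j}$, where $R_{j}\to\infty$.

LLC pairs are scalable with $a=b=2$.
A model pair with $\alpha>1/2$ is scalable with any integers satisfying $a^{1/2}<b\leq a^{\alpha}$.
Indeed, the rescaled functions $b^{j}\xi(a^{-j}\,\cdot\,)$ and $a^{j}\zeta(a^{-j}\,\cdot\,)$
have bounded H\"older and Lipschitz constants, respectively.
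Linear contraction of the graph parameters gives $\omega(r)=c(r+r^{\alpha})$.

We fix a scalable pair. In Sections \ref{sec:top}--\ref{sec:ker} the symbols $\om$, $\ga$, $\gat$, $\gan$, $\gamma$
stand for the images under $\Lambda^{j}$.
\emph{Every statement there is meant for all sufficiently large $j$, with constants independent of $j$.}

\subsubsection{Local Topology}
\label{sec:top}

\begin{lem}[retractions]
\label{lem:retr}
There is a modulus $\omega_{1}$ such that for every $r>0$ and
$X\in\{\ol{\om},\om^{c},\ol{\gat},\ol{\gan}\}$ there exists a retraction $\pi_{X}:[X]_{r}\to X$ with
$|\pi_{X}(y)-y|\leq\omega_{1}\big(d(y,X)\big)$.
\end{lem}

\begin{proof}
First let $X\in\{\ga,\gamma\}$ be non-empty. Subdividing Whitney cubes, we triangulate $\rt\setminus X$
by simplices whose diameter is at most their distance to $X$.
Consider the simplices meeting $[X]_{r}$ and their faces.
Map each vertex to a nearest point of $X$.
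Then extend over edges, triangles, and tetrahedra, using $\omega$-contractibility in each of the three steps.
The displacement is bounded by a modulus which depends only on $\omega$.
In particular, the map extends continuously by the identity on $X$.

For $X\in\{\ol{\om},\om^{c}\}$ take the identity on $X$ and $\pi_{\ga}$ elsewhere.
For $X=\ol{\gan}$ apply first $\pi_{\ga}$ and then, to points of $\gat$, the map $\pi_{\gamma}$.
This has the required bound: a point $y\in\gat$ with $d(y,\gan)<s$ is joined to $\gan$
by a path in $\ga\cap B(y,\omega(s))$, so $d(y,\gamma)\leq\omega(s)$.
The case $X=\ol{\gat}$ is symmetric.
\end{proof}

Multiplying the displacement $\pi_{X}(y)-y$ by a cut-off function of $d(y,X)$,
we get continuous maps $\rho_{X,r}:\rt\to\rt$ with
\begin{align}
\label{rho}
\rho_{X,r}|_{X}=\mathrm{id},\qquad
\rho_{X,r}\big([X]_{r}\big)\subset X,\qquad
|\rho_{X,r}(y)-y|\leq\omega_{1}(2r).
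\end{align}
They are onto by Brouwer's theorem. Taking preimages under $\rho_{\om^{c},3}$ we see:
\begin{align}
\label{cork}
\text{for every }y\in\om\text{ there is }y'\text{ with }|y-y'|\leq c\text{ and }B(y',3)\subset\om.
\end{align}

Given a ball $B(x,r)$, we consider two cases:
\begin{itemize}
\item[\bf(I)] $(X,Y)=(\rt,\om^{c})$, and $x\in\rt$ is arbitrary.
\item[\bf(B)] $(X,Y)=(\ol{\om},\ol{\gan})$, and $d(x,\gat)\leq r$.
\end{itemize}
Thus $Z:=X\setminus Y$ equals $\om$ in case (I) and $\om\cup\gat$ in case (B).

\begin{lem}[local cohomology]
\label{lem:coho}
For every $r>0$ there is $R\geq r$ such that in both cases
$$H^{p}_{c}\big(Z\cap B(x,r)\big)\to H^{p}_{c}\big(Z\cap B(x,R)\big)$$
vanishes for all $p$, with one exception:
in case (I) and for $p=3$ it vanishes on the classes with integral zero.
\end{lem}

\begin{proof}
Consider vector spaces $V(x,r)$ with compatible maps $V(x,r)\to V(x,R)$ for $r\leq R$.
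Call such a family \emph{negligible} if for every $r$ there is $R$, independent of $x$ and $j$,
for which this map is zero.
Subfamilies, quotients, and extensions of negligible families are negligible.
We write $B=B(x,r)$.

\emph{Case (I).} If $B$ misses $\ga$, then $Z\cap B$ is empty or a ball.
Otherwise we enlarge $B$ and assume $x\in\ga$.
The reduced homology $\widetilde{H}_{*}(\ga\cap B)$ is negligible by hypothesis.
By (T3) we have the exact sequence
$$H_{3-p}(\ga\cap B)\xrightarrow{(\delta,\delta')}
H^{p}_{c}(\om\cap B)\oplus H^{p}_{c}(B\setminus\ol{\om})\to H^{p}_{c}(B).$$
For $p\leq2$ the last space is zero, so $H^{p}_{c}(\om\cap B)$ is negligible.
For $p=3$ the last map is the sum of the two integrals.
The functional $\ell:=\int\circ\,\delta$ on $H_{0}(\ga\cap B)$ is compatible with enlarging $B$,
so it vanishes on $\widetilde{H}_{0}(\ga\cap B)$.
It is not zero, because $\om\cap B$ and $B\setminus\ol{\om}$ are both non-empty.
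Hence $\ell$ is a non-zero multiple of the augmentation.
It follows that $V_{0}:=\{h\in H^{3}_{c}(\om\cap B):\int h=0\}$
equals $\delta\widetilde{H}_{0}(\ga\cap B)$ and is negligible.

\emph{Case (B).} We may assume $x\in\ol{\gat}$.
Composing linear contractions with $\pi_{\ol{\gat}}$ shows that $\widetilde{H}_{*}(\ol{\gat}\cap B)$ is negligible.
So is $\widetilde{H}_{*}(\gat\cap B)$, since the inclusion of the interior of a manifold is a homotopy equivalence.
Consider the exact sequence
$$H_{3-p}(\gat\cap B)\xrightarrow{\delta_{t}}H^{p}_{c}(\om\cap B)\to H^{p}_{c}(Z\cap B)
\to H_{2-p}(\gat\cap B)\xrightarrow{\delta_{t}}H^{p+1}_{c}(\om\cap B).$$
It suffices to show that all kernels and cokernels of $\delta_{t}$ are negligible.
Only $\delta_{t}:H_{0}(\gat\cap B)\to H^{3}_{c}(\om\cap B)$ needs an argument.
By naturality it is the composition of $H_{0}(\gat\cap B)\to H_{0}(\ga\cap B)$ and $\delta$.
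So $\int\circ\,\delta_{t}$ is a non-zero multiple of the augmentation of the non-empty set $\gat\cap B$.
Hence the kernel lies in $\widetilde{H}_{0}(\gat\cap B)$, and the cokernel is a quotient of $V_{0}$.
\end{proof}

\subsubsection{Local Potentials}

Let $\lambda\geq2$, consider case (I) or (B) for the ball $B(x,\lambda)$, and put
$$U_{\lambda}:=B(x,\lambda)\setminus[Y]_{1/\lambda}.$$
A field $\phi\in\Ci_{c}(U_{\lambda})$ of degree $p$ is a \emph{$\lambda$-cycle} if $\A_{p}\phi=0$ on $[X]_{1/\lambda}$.
In case (I) with $p=3$ we also require $\int\phi\cdot v=0$ for all $v\in\RM$.

\begin{lem}[local potentials]
\label{lem:pot}
For every $\lambda\geq2$ there is $\mu\geq\lambda$ such that in both cases:
\begin{itemize}
\item[\bf(i)]
For every $\lambda$-cycle $\phi$ there is $\psi\in\Ci_{c}(U_{\mu})$ with $\A_{p-1}\psi=\phi$ on $[X]_{1/\mu}$.
For $p=0$ this means $\phi=0$ on $[X]_{1/\mu}$.
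\item[\bf(ii)]
Translate $x$ to the origin, and let $E\subset\Ci_{c}(\rt)$ be a fixed finite-dimensional space.
There is a linear map $L:E\to\Ci_{c}(U_{\mu})$ such that (i) holds with $\psi=L\phi$
for all $\lambda$-cycles $\phi\in E$.
It can be chosen from a finite set of maps which is independent of $x$ and $j$.
\end{itemize}
The same holds for the de Rham complex, with $\reals$ in place of $\RM$.
\end{lem}

\begin{proof}
(i) After doubling $\lambda$ we have $\A_{p}\phi=0$ near $[X]_{1/\lambda}$.
By (T1), $\phi$ defines a class in $H^{p}_{c}(Z_{\lambda})\otimes\RM$,
where $Z_{\lambda}:=U_{\lambda}\cap[X]_{1/\lambda}$.
In $S^{3}=\rt\cup\{\infty\}$ put
$$C_{\lambda}:=S^{3}\setminus B(x,\lambda),\qquad
X_{\lambda}:=[X]_{1/\lambda}\cup C_{\lambda},\qquad
Y_{\lambda}:=[Y]_{1/\lambda}\cup C_{\lambda}.$$
Then $Z_{\lambda}=X_{\lambda}\setminus Y_{\lambda}$.
Let $\rho:=\rho_{X,s'}\circ\rho_{Y,s}$ with $s\ll s'$ small,
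where a factor is the identity if $X=\rt$ or $Y=\emptyset$.
By \eqref{rho} we can choose $s$ and $s'$, depending only on $\lambda$ and $\omega_{1}$, such that
$$\rho\big([X]_{s}\big)\subset X,\qquad\rho\big([Y]_{s}\big)\subset Y,\qquad|\rho(y)-y|\leq1/(2\lambda).$$
Put $\rho(\infty):=\infty$. Take $R$ from Lemma \ref{lem:coho} for $r=\lambda$,
and let $\mu\geq\max\{1/s,2\lambda,R+1\}$.
The inclusion $(X_{\mu},Y_{\mu})\incl(X_{\lambda},Y_{\lambda})$ is linearly homotopic, as a map of pairs, to
$$(X_{\mu},Y_{\mu})\xrightarrow{\ \rho\ }(X\cup C_{R},Y\cup C_{R})
\incl(X\cup C_{\lambda},Y\cup C_{\lambda})\incl(X_{\lambda},Y_{\lambda}).$$
By (T2), the map $H^{p}_{c}(Z_{\lambda})\to H^{p}_{c}(Z_{\mu})$ factors through the map of Lemma \ref{lem:coho}.

In the exceptional case, $\Ci_{c}(\rt)/\Div\Ci_{c}(\rt)\cong H^{3}_{c}(\rt)\otimes\RM$ has dimension six.
The moments against $\RM$ map it onto $\reals^{6}$, hence bijectively.
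So the six components of the class of $\phi$ have integral zero.

In all cases the class of $\phi$ vanishes in $H^{p}_{c}(Z_{\mu})\otimes\RM$.
As $Z_{\mu}$ is closed in $U_{\mu}$, (T1) gives $\psi\in\Ci_{c}(U_{\mu})$ with $\A_{p-1}\psi=\phi$ near $Z_{\mu}$.
Outside $U_{\mu}$ both sides vanish.

(ii) Let $\mu_{0}\geq2\lambda$ belong to $2\lambda$ according to (i), and put $\mu:=2\mu_{0}$.
The functions $\min\{1,d(\,\cdot\,,X)\}$ and $\min\{1,d(\,\cdot\,,Y)\}$ are $1$-Lipschitz on $\ol{B}(0,\mu_{0})$.
By the Arzel\`a--Ascoli theorem the configurations $(j,x)$ of either case fall into finitely many classes,
within each of which these functions differ by less than $1/\mu$.
Pick one representative of each class.
For it, define $L$ by (i) on a basis of the $2\lambda$-cycles in $E$, and by zero on a complement.

Now consider any member of the class. Since $1/\mu\leq1/(4\lambda)$,
its $\lambda$-cycles are $2\lambda$-cycles of the representative.
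Since $1/\mu_{0}-1/\mu=1/\mu$, the conclusions with $\mu_{0}$ for the representative
imply those with $\mu$ for the member.

The proof for the de Rham complex is the same.
\end{proof}

\subsubsection{Admissible Kernels}
\label{sec:ker}

Let $F$ be a sequence, indexed by $j$, of integral operators $Fu(x)=\int_{\rt}f(x,y)u(y)\,dy$
with smooth matrix valued kernels. We call $F$ \emph{admissible} if, for some $\lambda\geq2$
and some finite-dimensional space $E\subset\Ci_{c}(\rt)$ independent of $j$, the following holds.
\begin{itemize}
\item[\bf(K1)]
On the support of $f$ we have $|x-y|<\lambda$, $d(x,\gat)>1/\lambda$, and $d(y,\gan)>1/\lambda$.
Moreover, $y\in\om$ or $d(y,\gat)<\lambda$.
\item[\bf(K2)]
Each derivative of $f$ is bounded, uniformly in $j$.
The rows of $f(x,z+\,\cdot\,)$ belong to $E$ whenever $z\in\zt$ and $|x-z|<1$.
\end{itemize}
In (K2) the radius $1$ can be replaced by any larger one, if we add finitely many lattice translates to $E$.

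We write $F\equiv G$ if the kernels agree on $[\om]_{1/\lambda}\times[\om]_{1/\lambda}$ for some $\lambda$.
We say that $F$ \emph{annihilates} or \emph{reproduces} $\Pol_{N}$ if, for some $\lambda$ and all $v\in\Pol_{N}$,
we have $Fv=0$ or $Fv=v$, respectively, on
$$\big\{x:d(x,\om)<1/\lambda,\ d(x,\gat)>\lambda\big\}.$$
Composition on either side with a differential operator with constant coefficients
preserves admissibility and the relation $\equiv$.

Fix $\varphi\in\Ci_{c}(B(0,1))$ whose translates $\varphi_{z}:=\varphi(\,\cdot-z)$, $z\in\zt$, sum to one.
Then $\int\varphi=1$. Let $\mathcal{Z}:=\{z\in\zt:d(z,\om)<2\}$.
By \eqref{cork}, for each $z\in\mathcal{Z}$ there is $z^{*}\in\zt$ with $|z-z^{*}|\leq c$ and $B(z^{*},2)\subset\om$.
We use the averaged Taylor polynomials
\begin{align}
\label{taylor}
\Pi^{N}_{z}u(x):=\sum_{|\beta|\leq N}\int\varphi_{z^{*}}(y)\,\p^{\beta}u(y)\,\frac{(x-y)^{\beta}}{\beta!}\,dy,
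\end{align}
which become integral operators after integration by parts. The operator
$$M_{N}:=\sum_{z\in\mathcal{Z},\ d(z,\gat)>2}\varphi_{z}\Pi^{N}_{z}$$
is admissible and reproduces $\Pol_{N}$.

\begin{lem}[division lemma]
\label{lem:div}
Let $F$ be admissible and annihilate $\Pol_{N}$, $N\geq1$.
\begin{itemize}
\item[\bf(i)]
Let $F$ act on fields of degree $q$, and let $F\A_{q-1}\equiv0$.
If $q\leq2$, then $F\equiv G\A_{q}$ with an admissible $G$ annihilating $\Pol_{N-m_{q}}$.
If $q=3$, then $F\equiv0$.
\item[\bf(ii)]
For $0\leq k\leq N$ we have $F\equiv\sum_{|\beta|=k}G_{\beta}\p^{\beta}$
with admissible $G_{\beta}$ annihilating $\Pol_{0}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\lambda$ be so large that all hypotheses hold with it, and put $\lambda':=2\lambda+2$.
Call $z\in\mathcal{Z}$ \emph{near} if $d(z,\gat)\leq\lambda'$, and \emph{far} otherwise.
For the ball $B(z,\lambda')$ we use case (B) if $z$ is near, and case (I) if $z$ is far.

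Let $x\in B(z,1)$ with $d(x,\om)<1/\lambda$.
We claim that each row $\phi$ of $f(x,\,\cdot\,)$, regarded as a field of degree $3-q$, is a $\lambda'$-cycle.
By (K1) it is supported in $U_{\lambda'}$. In particular, it is supported in $\om$ if $z$ is far.
The hypothesis $F\A_{q-1}\equiv0$ gives $\A_{3-q}\phi=0$ on $[\om]_{1/\lambda}$, hence on $\rt$ if $z$ is far.
For far $z$ the moment condition holds since $\RM\subset\Pol_{1}$. This proves the claim.

For all $x\in B(z,1)$ we now apply the map $L$ of Lemma \ref{lem:pot} (ii), with centre $z$,
to the rows of $(-1)^{q+1}f(x,\,\cdot\,)$.
This defines the kernel $g_{z}$ of an operator $G_{z}$. If $d(x,\om)<1/\lambda$, then
$$\A_{q}^{\dagger}g_{z}(x,\,\cdot\,)=f(x,\,\cdot\,)\qquad
\text{on }[\om]_{1/\mu}\text{ for near }z,\quad\text{on }\rt\text{ for far }z.$$
For $q=3$ the left hand side is zero, and we are done. For $q\leq2$ put
$$G:=\sum_{z\text{ near}}\varphi_{z}G_{z}+\sum_{z\text{ far}}\varphi_{z}G_{z}\big(1-\Pi_{z}^{N-m_{q}}\big).$$
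For far $z$, Lemma \ref{lem:formulas} (ii) shows
$G_{z}\Pi^{N-m_{q}}_{z}\A_{q}=G_{z}\A_{q}\Pi^{N}_{z}=F\Pi^{N}_{z}=0$ at the points $x$ just considered.
Hence $G\A_{q}\equiv F$.
If $d(x,\gat)>\lambda'+1$, only far $z$ contribute, so $G$ annihilates $\Pol_{N-m_{q}}$.

Condition (K1) holds for $G$, because $g_{z}(x,\,\cdot\,)$ is supported in $U_{\mu}$
and vanishes whenever $f(x,\,\cdot\,)$ does, while $\Pi_{z}$ only uses values in $B(z^{*},1)$.
Condition (K2) holds because only finitely many maps $L$ and vectors $z^{*}-z$ occur.

(ii) The same argument applies to $\grad$ in place of $\A_{0}$.
Applied to each component, it gives $F\equiv\sum_{i}G_{i}\p_{i}$ with $G_{i}$ annihilating $\Pol_{N-1}$.
We repeat this $k$ times.
\end{proof}

Admissible operators $K^{0},\dots,K^{3}$ form a \emph{chain map} if $\A_{q}K^{q}\equiv K^{q+1}\A_{q}$.

\begin{lem}[chain maps and homotopies]
\label{lem:chain}
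Let $N\geq1$.
\begin{itemize}
\item[\bf(i)]
There is a chain map reproducing $\Pol_{N}$.
\item[\bf(ii)]
If two chain maps $K$ and $\widetilde{K}$ reproduce $\Pol_{N+4}$, then
$$\widetilde{K}^{q}-K^{q}\equiv\A_{q-1}P^{q}+P^{q+1}\A_{q},\qquad q=0,\dots,3,$$
with admissible $P^{q}$ annihilating $\Pol_{N}$, where $P^{0}=0$ and $P^{4}=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $M:=M_{N+4}$ and $K^{0}:=M$. Given $K^{0},\dots,K^{q}$ with $q\leq2$, put $F:=\A_{q}K^{q}-M\A_{q}$.
It annihilates the polynomials reproduced by $K^{q}$ and $M$, and
$F\A_{q-1}\equiv\A_{q}\A_{q-1}K^{q-1}=0$.
Lemma \ref{lem:div} gives $F\equiv G\A_{q}$, and we put $K^{q+1}:=M+G$.

(ii) Let $D:=\widetilde{K}-K$. Given $P^{0},\dots,P^{q}$, put $F:=D^{q}-\A_{q-1}P^{q}$. For $q\geq1$ we have
$$F\A_{q-1}\equiv\A_{q-1}(D^{q-1}-P^{q}\A_{q-1})\equiv\A_{q-1}\A_{q-2}P^{q-1}=0,$$
and for $q=0$ there is nothing to check. Lemma \ref{lem:div} gives $F\equiv P^{q+1}\A_{q}$.

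In both inductions the total loss of polynomial degree is $m_{0}+m_{1}+m_{2}=4$.
\end{proof}

\subsubsection{Smoothing Operators}

We return to the unscaled pair. Fields on $\om$ are extended by zero when an integral operator is applied.

Fix $N\geq1$ and a chain map $K=(K_{j})$ reproducing $\Pol_{N+4}$.
Let $\tau$ be the pull-back under $\Lambda$ from Lemma \ref{lem:formulas} (iii), which commutes with the complex.
It maps fields on $\Lambda^{j+1}\om$ to fields on $\Lambda^{j}\om$.
Since $\Lambda\zt\subset\zt$, the operators $\widetilde{K}_{j}:=\tau K_{j+1}\tau^{-1}$
form a second chain map reproducing $\Pol_{N+4}$.
With $P$ from Lemma \ref{lem:chain} (ii) we define, for large $j$,
$$\cK_{j}:=\tau^{j}K_{j}\tau^{-j},\qquad\cP_{j}:=\tau^{j}P_{j}\tau^{-j}.$$

\begin{theo}[commuting smoothing operators]
\label{theo:smooth}
Let $(\om,\gat)$ be $\Lambda$-scalable. Then:
\begin{itemize}
\item[\bf(i)]
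The kernels of $\cK_{j}$ and $\cP_{j}$ are smooth.
They vanish for $x$ near $\ol{\gat}$ and for $|x-y|>cb^{-j}$.
\item[\bf(ii)]
For $u\in\Hw_{\gat}(\A_{q},\om)$ we have, in a neighbourhood of $\ol{\om}$,
$$\A\cK_{j}u=\cK_{j}\A u,\qquad\cK_{j+1}u-\cK_{j}u=\A\cP_{j}u+\cP_{j}\A u.$$
\item[\bf(iii)]
For $u\in\Ci_{\gat}(\om)$ we have $\cK_{j}u\to u$ uniformly on $\om$.
\item[\bf(iv)]
The norm of $\cP^{q}_{j}:\Lt(\rt)\to\Hs^{m_{q-1}-1}(\rt)$ is at most $c(a/b^{2})^{j}$.
\end{itemize}
\end{theo}

\begin{proof}
(i) follows from (K1). The rows of the kernels, as functions of $y$, restrict to fields in $\Ci_{\gan}(\om)$.
So the weak boundary condition allows integration by parts, and (ii) follows from Lemma \ref{lem:chain}.

(iii) In a fixed neighbourhood of $\ol{\gat}$ both $u$ and $\cK_{j}u$ vanish for large $j$.
At all other $x\in\om$, and for large $j$, the kernel is supported in $y\in\om$ and reproduces $\Pol_{1}$.
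By \eqref{weights} the $\mathsf{L}^{\infty}$-operator norm of $\cK_{j}$ is at most $c(a/b)^{2j}$.
Taylor's formula gives $|\cK_{j}u(x)-u(x)|\leq c(a/b)^{2j}b^{-2j}\to0$.

(iv) The operators $P_{j}$ and $\nabla P_{j}$ are uniformly bounded in $\Lt(\rt)$.
Hence the $\Lt$-operator norm of $\cP_{j}^{q}$ is at most $c\,|W_{q-1}|^{j}|W_{q}^{-1}|^{j}$,
with $W_{q}$ from Lemma \ref{lem:formulas}.
By \eqref{weights} this is $c(a/b^{2})^{j}$ for $q=1,3$, and $cb^{-2j}$ for $q=2$.
The one derivative required for $q=2$ costs a factor $a^{j}$.
\end{proof}

\subsection{Regular Potentials and Decompositions I}

In this section $(\om,\gat)$ is an LLC pair and $a=b=2$.

\begin{theo}[regular homotopy operators]
\label{theo:hom}
Let $N\geq1$. For all large $J$ the operators $\cK:=\cK_{J}$ and $\cP:=\sum_{j\geq J}\cP_{j}$
have the following properties.
\begin{itemize}
\item[\bf(i)]
$\cP^{q}:\Hw^{k}_{\gat}(\om)\to\Hr^{k+m_{q-1}}_{\gat}(\om)$ is bounded for $q=1,2,3$ and $0\leq k\leq N$.
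\item[\bf(ii)]
$\cK$ maps $\Lt(\om)$ into $\Ci_{\gat}(\om)$, and boundedly into every $\Hr^{k}_{\gat}(\om)$.
\item[\bf(iii)]
For $u\in\Hw_{\gat}(\A_{q},\om)$ we have $\A\cK u=\cK\A u$ and
\begin{align}
\label{hom}
u=\cK u+\A_{q-1}\cP u+\cP\A_{q}u.
\end{align}
\end{itemize}
\end{theo}

\begin{cor}[weak and strong boundary conditions]
\label{cor:ws}
For all $k,l\geq0$ and all $q$
$$\Hw^{k}_{\gat}(\om)=\Hs^{k}_{\gat}(\om)=\Hr^{k}_{\gat}(\om),\qquad
\Hw^{k,l}_{\gat}(\A_{q},\om)=\Hs^{k,l}_{\gat}(\A_{q},\om).$$
\end{cor}

\begin{cor}[regular decompositions]
\label{cor:deco}
Let $q\in\{0,1,2\}$, and let $k,l\geq0$ with $k\leq l+m_{q}$. Then
$$\Hw^{k,l}_{\gat}(\A_{q},\om)=\Hr^{l+m_{q}}_{\gat}(\om)+\A_{q-1}\Hr^{k+m_{q-1}}_{\gat}(\om),$$
where the last term is absent for $q=0$.
For $N\geq k,l$, bounded linear decomposition operators are given by $\cK+\cP\A_{q}$ and $\cP$.
\end{cor}

The proofs rest on one estimate. For admissible $G$ let $G^{[w]}_{j}$ be the operator
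with kernel $2^{j(3-w)}g_{j}(2^{j}x,2^{j}y)$. Then
$$\cP_{j}^{q}=(P^{q})_{j}^{[m_{q-1}]},\qquad
\cK_{j+1}-\cK_{j}=(\widetilde{K}-K)_{j}^{[0]},\qquad
(G\p^{\beta})^{[w]}_{j}=G_{j}^{[w+|\beta|]}\p^{\beta}.$$

\begin{lem}[summation over scales]
\label{lem:sum}
Let $G$ be admissible and annihilate $\Pol_{0}$, and let $w\geq1$ be an integer.
Then $\sum_{j\geq J}G_{j}^{[w]}$ converges strongly to a bounded operator $\Lt(\rt)\to\Hs^{w}_{\gat}(\rt)$.
\end{lem}

\begin{proof}
By \eqref{cork}, each ball $B(x,r)$ with $x\in\ga$ and $r\leq1$ contains a ball of radius $r/c$ which misses $\ga$.
Hence there is $n$ such that each dyadic cube of side $s\leq1$ contains a dyadic cube of side $2^{-n}s$
whose distance to $\ga$ exceeds its side.
Discarding such cubes generation by generation, we find $\theta\in(0,1]$ with
\begin{align}
\label{porous}
\big|[\ga]_{r}\cap B(x,R)\big|\leq c(r/R)^{\theta}R^{3},\qquad x\in\rt,\quad0<r\leq R\leq1.
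\end{align}

Let $F$ be admissible and annihilate $\Pol_{0}$, and put $\mathcal{F}_{j}:=F_{j}^{[0]}$.
Outside $[\ga]_{c2^{-j}}$ we have $\mathcal{F}_{j}v=0$ for constant $v$.
In $\om$ this is the hypothesis, and outside $\om$ the kernel vanishes by (K1).
Let $l\leq j$. The kernel of $\mathcal{F}_{j}\mathcal{F}_{l}^{*}$ at $(x,x')$
vanishes for $|x-x'|>c2^{-l}$ and is bounded by $c2^{3l}$.
For $x\notin[\ga]_{c2^{-j}}$ the cancellation improves this bound to $c2^{3l}2^{l-j}$.
Its integral in $x'$ is thus at most $c$, and by \eqref{porous} its integral in $x$ is at most $c2^{-\theta(j-l)}$.
Schur's test gives $|\mathcal{F}_{j}\mathcal{F}_{l}^{*}|\leq c2^{-\theta|j-l|/2}$ for all $j,l$.
Hence $|\sum_{l}\mathcal{F}_{l}^{*}v_{l}|_{\Lt}^{2}\leq c\sum_{l}|v_{l}|_{\Lt}^{2}$, and by duality
$\sum_{j}|\mathcal{F}_{j}u|_{\Lt}^{2}\leq c|u|_{\Lt}^{2}$.

We apply this to $G$ and to $\p^{\beta}G$ with $|\beta|=w+1$. For $u_{j}:=G_{j}^{[w]}u$ we obtain
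$$\sum_{j}\int\sigma_{j}|\widehat{u}_{j}|^{2}\leq c|u|_{\Lt}^{2},\qquad
\sigma_{j}(\nu):=4^{jw}+4^{-j}|\nu|^{2w+2},$$
where $\widehat{u}_{j}$ is the Fourier transform.
Splitting the sum at $2^{j}=|\nu|$ shows $\sum_{j\geq0}\sigma_{j}(\nu)^{-1}\leq c(1+|\nu|)^{-2w}$.
By the Cauchy--Schwarz inequality, $\sum_{j}u_{j}$ converges in $\Hs^{w}(\rt)$ and has norm at most $c|u|_{\Lt}$.
Each $u_{j}$ belongs to $\Ci_{c}(\rt\setminus\ol{\gat})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:hom}, Corollary \ref{cor:ws}, and Corollary \ref{cor:deco}]
Let $u\in\Hw^{k}_{\gat}(\om)$ with $k\leq N$.
Lemma \ref{lem:div} (ii) and the weak boundary condition give
$$\cP^{q}_{j}u=\sum_{|\beta|=k}(G_{\beta})_{j}^{[k+m_{q-1}]}\p^{\beta}u\qquad\text{in }\om.$$
So Lemma \ref{lem:sum} proves (i). Assertion (ii) follows from Theorem \ref{theo:smooth} (i).
The $\cK_{j}$ are uniformly bounded in $\Lt(\om)$,
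so they converge strongly to the identity by Theorem \ref{theo:smooth} (iii).
Summing the second identity in Theorem \ref{theo:smooth} (ii) over $j\geq J$ gives (iii).

For $u\in\Hw_{\gat}(\A_{q},\om)$ the fields $\cK_{j}u\in\Ci_{\gat}(\om)$ converge to $u$ in the graph norm,
since $\A\cK_{j}u=\cK_{j}\A u$. Hence $u\in\Hs_{\gat}(\A_{q},\om)$.
For $u\in\Hw^{k}_{\gat}(\om)$ with $1\leq k\leq N$ we write
$u=\cK_{J}u+\sum_{j\geq J}(\cK_{j+1}-\cK_{j})u$.
Lemma \ref{lem:div} (ii) for $\widetilde{K}-K$ and Lemma \ref{lem:sum} with $w=k$ show $u\in\Hr^{k}_{\gat}(\om)$.
The case $k=0$ is trivial. As $N$ is arbitrary, Corollary \ref{cor:ws} follows.

In Corollary \ref{cor:deco}, the inclusion ``$\subset$'' and the bounds follow from \eqref{hom}.
The other inclusion follows by approximation with test fields.
\end{proof}

\subsection{Mini FA-ToolBox}

\subsubsection{LLC Pairs}

\begin{lem}[compactness criterion]
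\label{lem:crit}
Suppose that there are compact operators $\cK$ and $\cP$ in $\Lt(\om)$ such that
every $u\in\Hs_{\gat}(\A_{q},\om)$ satisfies $\cP u\in\Hs_{\gat}(\A_{q-1},\om)$ and \eqref{hom}.
Then \eqref{cptq} is compact.
\end{lem}

\begin{proof}
For $u$ in the space on the left of \eqref{cptq} we have
$$\scp{\eps u}{u}=\scp{\eps u}{\cK u+\cP\A_{q}u}+\scp{\A_{q-1}^{\dagger}\eps u}{\cP u}.$$
The right hand side tends to zero along every weak null sequence of that space.
\end{proof}

\begin{theo}[compact embeddings for LLC pairs]
\label{theo:cpt}
Let $(\om,\gat)$ be an LLC pair, e.g., a bounded weak Lipschitz pair.
Then the embeddings \eqref{cpt} and \eqref{cptq} are compact.
For $q\in\{1,2\}$ and $k,l\geq0$ with $k<l+m_{q}$, so is
$$\Hs^{k,l}_{\gat}(\A_{q},\om)\cap\Hs^{k,k}_{\gan}(\A_{3-q},\om)\incl\Hs^{k}(\om).$$
\end{theo}

\begin{proof}
By Rellich's theorem in a ball containing $\ol{\om}$, the embedding $\Hr^{k+1}_{\gat}(\om)\incl\Hs^{k}(\om)$ is compact.
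So Theorem \ref{theo:hom} and Lemma \ref{lem:crit} give the first assertion.

Let $u$ belong to the higher order space, and let $N\geq k,l$. For $\phi\in\Ci_{\gat}(\om)$ and $|\beta|\leq k$,
$$\scp{\p^{\beta}u}{\p^{\beta}\A\phi}
=(-1)^{|\beta|}\scp{u}{\A\p^{2\beta}\phi}
=(-1)^{|\beta|}\scp{\A^{\dagger}u}{\p^{2\beta}\phi}
=\scp{\p^{\beta}\A^{\dagger}u}{\p^{\beta}\phi}.$$
By density, the equality of the outer terms extends to $\phi=\cP u$. Thus \eqref{hom} gives
$$|u|_{\Hs^{k}(\om)}^{2}=\scp{u}{\cK u+\cP\A u}_{\Hs^{k}(\om)}+\scp{\A^{\dagger}u}{\cP u}_{\Hs^{k}(\om)}.$$
The operators $\cK+\cP\A$ and $\cP$ map boundedly into $\Hr^{k+1}_{\gat}(\om)$.
So the right hand side again tends to zero along weak null sequences.
\end{proof}

\subsubsection{H\"older Pairs}

\begin{theo}[compact embeddings for H\"older pairs]
\label{theo:hoelder}
\mbox{}
\begin{itemize}
\item[\bf(i)]
For every $\alpha$-H\"older pair with $\alpha>1/2$ the embeddings \eqref{cpt} and \eqref{cptq} are compact.
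\item[\bf(ii)]
There is a $1/2$-H\"older pair for which \eqref{cpt} is not compact.
\end{itemize}
\end{theo}

\begin{proof}
(i) Cover $\ol{\om}$ by finitely many open sets $V_{i}$, in each of which the pair coincides with a model pair.
Choose $\chi_{i}\in\Ci_{c}(V_{i})$ with sum one on $\ol{\om}$.
Euclidean motions commute with the complex,
so Theorem \ref{theo:smooth} gives operators $\cK_{i,j}$ and $\cP_{i,j}$ for the $i$-th model.
Let $J$ be so large that, for $j\geq J$, their values near the support of $\chi_{i}$ depend only on values in $V_{i}$.
For $n>J$ put
$$\cP_{(n)}:=\sum_{i}\sum_{J\leq j<n}\chi_{i}\cP_{i,j},\qquad
\cK_{(n)}:=\sum_{i}\Big(\chi_{i}\cK_{i,J}-\sum_{J\leq j<n}[\A,\chi_{i}]\cP_{i,j}\Big).$$
These operators have smooth kernels, so they are compact in $\Lt(\om)$. They map into $\Ci_{\gat}(\om)$.
The commutator $[\A_{q-1},\chi_{i}]$ has order $m_{q-1}-1$.
Since $a<b^{2}$, Theorem \ref{theo:smooth} (iv) shows that
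$\cP_{(n)}$ and $\cK_{(n)}$ converge in norm to compact operators $\cP$ and $\cK$.

For $u\in\Ci_{\gat}(\om)$, Theorem \ref{theo:smooth} (ii) and (iii) yield
$$\cK_{(n)}u+\A\cP_{(n)}u+\cP_{(n)}\A u=\sum_{i}\chi_{i}\cK_{i,n}u\to u\qquad\text{in }\Lt(\om).$$
As $\A_{q-1,\gat}$ is closed, we get $\cP u\in\Hs_{\gat}(\A_{q-1},\om)$ and \eqref{hom}.
By density and closedness both statements extend to $u\in\Hs_{\gat}(\A_{q},\om)$.
Now Lemma \ref{lem:crit} applies.

(ii) Let $\om:=\{|(x_{1},x_{2})|^{1/2}<x_{3}<1\}$, $\gat:=\emptyset$, and $\eps:=1$.
We use bending fields, as in the known counterexamples to Korn's inequality, cf.~\cite{W,ADL}.
For $0\neq g\in\Ci_{c}((1,2))$ and $h=2^{-n}$, $n\geq1$, put
$$v_{h}(x):=\big(g(x_{3}/h),\ 0,\ -x_{1}h^{-1}g'(x_{3}/h)\big).$$
The only non-zero entry of $\symGrad v_{h}$ is $-x_{1}h^{-2}g''(x_{3}/h)$, and $|x_{1}|\leq4h^{2}$ on its support.
Hence $|\symGrad v_{h}|_{\Lt(\om)}^{2}\leq ch^{5}\leq c|v_{h}|^{2}_{\Lt(\om)}$.
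The supports are disjoint, so $D(\A_{0,\gat})\incl\Lt(\om)$ is not compact.

Suppose that \eqref{cptq} were compact for $q=1$.
Since $\ol{R(\A_{0,\gat})}\subset N(\A_{1,\gat})$,
the restriction of $\A_{0,\gat}^{*}$ to the orthogonal complement of its kernel would have a compact inverse.
By taking adjoints, the same would hold for $\A_{0,\gat}$.
As $N(\A_{0,\gat})=\RM$ is finite-dimensional, this contradicts the previous paragraph.
Finally, $\Hw_{\ga}(\Div,\om)=\Hs_{\ga}(\Div,\om)$ for domains with continuous boundary:
extend by zero, localise, translate inwards, and mollify.
So here \eqref{cpt} is the same embedding as \eqref{cptq} with $q=1$.
\end{proof}

\begin{theo}[mini FA-ToolBox]
\label{theo:fat}
Let $(\om,\gat)$ be an LLC pair or an $\alpha$-H\"older pair with $\alpha>1/2$. Then:
\begin{itemize}
\item[\bf(i)]
All ranges $R(\A_{q,\gat})$ and $R(\A_{q,\gat}^{*})$ are closed,
and $\mathcal{H}^{q}_{\gat,\gan,\eps}(\om)$ is finite-dimensional.
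\item[\bf(ii)]
$\Lt(\om)=R(\A_{q-1,\gat})\oplus\mathcal{H}^{q}_{\gat,\gan,\eps}(\om)\oplus\eps^{-1}R(\A_{q,\gat}^{*})$,
orthogonally with respect to $\scp{\eps\,\cdot\,}{\,\cdot\,}$.
\item[\bf(iii)]
$|u|_{\Lt(\om)}\leq c|\A_{q}u|_{\Lt(\om)}$ for all $u\in\Hs_{\gat}(\A_{q},\om)$ orthogonal to $N(\A_{q,\gat})$.
\item[\bf(iv)]
For LLC pairs, $q\leq2$, and $k\geq0$, the operator $\A_{q}$ has a bounded linear right inverse
$R(\A_{q,\gat})\cap\Hs^{k}_{\gat}(\om)\to\Hs^{k+m_{q}}_{\gat}(\om)$.
\end{itemize}
\end{theo}

\begin{proof}
Assertions (i)--(iii) hold for every compact Hilbert complex, see \cite[Section 2]{PS1}.
For (iv) let $u$ be the solution of $\A_{q,\gat}u=f$ with minimal $\Lt(\om)$-norm.
By \eqref{hom} the field $\cK u+\cP f$ is another solution.
It has the required bound by (iii) and Theorem \ref{theo:hom}.
\end{proof}

\subsection{Regular Potentials and Decompositions II}

We now prove the converse of Corollary \ref{cor:deco}.

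\begin{theo}[characterisation of regular decompositions]
\label{theo:char}
For a bounded topological pair $(\om,\gat)$ the following assertions are equivalent.
\begin{itemize}
\item[\bf(i)]
$\ga$ and $\gamma$ are LLC.
\item[\bf(ii)]
For all $\Sigma\in\{\emptyset,\gat,\gan,\ga\}$, $q\in\{0,1,2\}$, and $k\geq0$
\begin{align}
\label{deco}
\Hw^{k,k}_{\Sigma}(\A_{q},\om)=\Hr^{k+m_{q}}_{\Sigma}(\om)+\A_{q-1}\Hr^{k+m_{q-1}}_{\Sigma}(\om).
\end{align}
\item[\bf(ii')]
The decompositions in (ii) hold for $k\leq3$.
\end{itemize}
\end{theo}

\begin{rem}[compactness without regular decompositions]
For $1/2<\alpha<1$ the boundary of $\{|(x_{1},x_{2})|^{\alpha}<x_{3}<1\}$ is not LLC,
as the horizontal circles near the tip show.
So (ii) fails for this domain, although its elasticity complex is compact by Theorem \ref{theo:hoelder}.
\end{rem}

In the next three lemmas we assume (ii').
By the closed graph theorem, the two parts in \eqref{deco} can be chosen
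with norms bounded by a constant times the norm of the given field.
For $q=0$ and $\Sigma=\emptyset$ this shows that functions in $\Hs^{1}(\om)$ and $\Hs^{2}(\om)$
extend to $\rt$ with controlled norms.

\begin{lem}[oscillation]
\label{lem:osc}
There is $\kappa\geq2$ such that for $x\in\rt$, $R=\kappa r\leq1$, and real valued $w\in\mathsf{C}^{2}(\om\cap B(x,R))$
$$\osc_{\om\cap B(x,r)}w\leq\sup_{\om\cap B(x,R)}\big(R|\nabla w|+R^{2}|\nabla^{2}w|\big).$$
\end{lem}

\begin{proof}
If the estimate fails, we can normalise $w$ such that the supremum is at most one,
while $w(y)=0$ and $w(y')=1$ for some $y,y'\in\om\cap B(x,r)$.
Let $\chi\in\Ci_{c}(B(x,R))$ be a standard cut-off function equal to one on $B(x,R/2)$.
Then $|\chi\sin w|_{\Hs^{2}(\om)}\leq cR^{-1/2}$.
Extension and the embedding $\Hs^{2}(\rt)\subset\mathsf{C}^{0,1/2}(\rt)$ give $\sin1\leq c\kappa^{-1/2}$.
This is false for large $\kappa$.
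\end{proof}

\begin{lem}[close points are connected]
\label{lem:bt}
Let $\Sigma\in\{\gat,\gan,\ga\}$. There is $c_{1}\geq1$ such that for $x\in\ol{\Sigma}$ and $r\leq1/c_{1}$
the set $\ol{\Sigma}\cap B(x,r)$ lies in one component of $\ol{\Sigma}\cap\ol{B}(x,c_{1}r)$.
\end{lem}

\begin{proof}
\emph{Step 1: a local gain of regularity.}
Let $k\in\{3,4\}$, $x\in\ol{\Sigma}$, $R\leq1$, and $S\in\Hs^{k}_{\Sigma}(\rt)$ with $\A_{1}S=0$ in $\om\cap B(x,R)$.
We claim that there are $S'\in\Hs^{k+1}_{\Sigma}(\rt)$ and $v\in\Hs^{k}_{\Sigma}(\rt)$ with
\begin{align}
\label{gain}
S=S'+\A_{0}v\quad\text{in }\om\cap B(x,R/2),\qquad|S'|_{\Hs^{k+1}(\rt)}\leq cR^{-1}|S|_{\Hs^{k}(\rt)}.
\end{align}
Indeed, $S\in\mathsf{C}^{k-2,1/2}$, its derivatives up to order $k-2$ vanish at $x$,
and $\nabla^{k-1}S\in\mathsf{L}^{6}$. Hence
$$|\nabla^{i}S|_{\Lt(B(x,R))}\leq cR^{k-i}|S|_{\Hs^{k}(\rt)},\qquad0\leq i\leq k.$$
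With $\chi$ as in the previous proof, $\A_{1}(\chi S)=[\A_{1},\chi]S$ in $\om$.
Thus $\chi S$ belongs to $\Hw^{k-1,k-1}_{\Sigma}(\A_{1},\om)$ and has norm at most $cR^{-1}|S|_{\Hs^{k}(\rt)}$.
Now \eqref{deco} gives \eqref{gain}.

\emph{Step 2: choice of a point.}
Let $L\geq8\kappa^{2}$. Suppose that $x_{0},x_{0}'\in\ol{\Sigma}$ with $s:=|x_{0}-x_{0}'|\leq1/(8L)$
lie in different components of $\ol{\Sigma}\cap\ol{B}(x_{0},8Ls)$.
This set then splits into disjoint compact sets $\Sigma_{0}\ni x_{0}$ and $\Sigma_{1}\ni x_{0}'$.
Start with $x=x_{0}$ and write $r:=d(x,\Sigma_{1})$.
As long as some point of $\Sigma_{0}\cap B(x,2Lr)$ has distance less than $r/2$ to $\Sigma_{1}$,
replace $x$ by this point.
The process stops since $\Sigma_{0}$ and $\Sigma_{1}$ have positive distance, and it moves $x$ by at most $4Ls$.
With $R:=Lr\leq1$ we arrive at $x\in\Sigma_{0}$ and $x'\in\Sigma_{1}$ such that
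$$|x-x'|=r,\qquad
\ol{\Sigma}\cap B(x,2R)\subset\Sigma_{0}\cup\Sigma_{1},\qquad
d(\,\cdot\,,\Sigma_{1})\geq r/2\quad\text{on }\Sigma_{0}\cap B(x,2R).$$

\emph{Step 3: a bound for $L$.}
Mollifying the indicator function of $[\Sigma_{1}]_{r/4}$, we get $f$ with $|\nabla^{i}f|\leq cr^{-i}$
which equals one near $\Sigma_{1}$ and zero near $\Sigma_{0}\cap B(x,2R)$.
Let $e$ be a unit vector. Multiply $\A_{0}(fe)$ by a standard cut-off function
supported in $B(x,2R)$ and equal to one on $B(x,R)$.
The result $S$ lies in $\Ci_{c}(\rt\setminus\ol{\Sigma})$, and $|S|_{\Hs^{3}(\rt)}\leq cR^{3/2}r^{-4}$.
Applying \eqref{gain} twice, we find $v\in\Hs^{3}_{\Sigma}(\rt)$ and $S''\in\Hs^{5}_{\Sigma}(\rt)$
such that $w:=fe-v$ satisfies
$$\A_{0}w=S''\quad\text{in }\om\cap B(x,R/4),\qquad|S''|_{\Hs^{5}(\rt)}\leq cR^{-1/2}r^{-4}.$$
The field $w$ is $\mathsf{C}^{1}$ on $\rt$, with $w(x)=0$, $\nabla w(x)=0$, and $w(x')=e$.
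Moreover, $S''\in\mathsf{C}^{3,1/2}$, and its derivatives up to order three vanish at $x$. So
$$|\nabla^{i}S''(y)|\leq cR^{-1/2}r^{-4}|y-x|^{7/2-i},\qquad0\leq i\leq3.$$
By Lemma \ref{lem:formulas} (i) we get
$r^{2}|\nabla^{2}w|+r^{3}|\nabla^{3}w|\leq cL^{-1/2}$ in $\om\cap B(x,2\kappa^{2}r)$.
Lemma \ref{lem:osc} for the entries of $\nabla w$ gives $r|\nabla w|\leq cL^{-1/2}$ in $\om\cap B(x,2\kappa r)$.
A second application gives $1=|w(x')-w(x)|\leq cL^{-1/2}$, with $c$ independent of $L$.
For large $L$ this is impossible, and the lemma holds with $c_{1}=8L$.
\end{proof}

\begin{lem}[small balls cut off only small pieces]
\label{lem:tent}
There are $R_{0}>0$ and $c_{2}\geq1$ with the following property.
Let $x\in\ga$, $0<r<R_{0}$, and $D:=B(x,R_{0})\setminus B(x,r)$.
Then every compact and relatively open subset of $\ga\cap D$ lies in $B(x,c_{2}r)$.
\end{lem}

\begin{proof}
\emph{Step 1: Sobolev inequalities on both sides.}
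We show that for $O\in\{\om,\om^{c}\}$ and small $R_{0}$
\begin{align}
\label{sob}
|u|_{\mathsf{L}^{6}(O)}\leq c|\nabla u|_{\Lt(O)},\qquad u\in\Ci_{c}\big(B(x,R_{0})\big).
\end{align}
By H\"older's inequality it suffices to bound the left hand side by
$c|u|_{1,O}$, where $|u|_{1,O}:=|u|_{\Lt(O)}+|\nabla u|_{\Lt(O)}$.
For $O=\om$ this follows by extension.

For $O=\om^{c}$ we may take $u$ vector valued. Let $w\in u+\Hs^{1}_{\ga}(\om)\subset\Hs^{1}(\rt)$ minimise
$$I^{2}:=|w|_{\Lt(\om)}^{2}+|\A_{0}w|_{\Lt(\om)}^{2}.$$
It exists by Korn's inequality on $\rt$.
The field $T:=\A_{0}w$ satisfies $\Div T=w$ in $\om$, so its norm in $\Hs(\Div,\om)$ is $I$.
By \eqref{deco} with $q=2$, $k=0$, and $\Sigma=\emptyset$,
it has an extension $\widetilde{T}\in\Hs(\Div,\rt)$ of norm at most $cI$.
Integration by parts on $\rt$ gives
$$I^{2}=\int_{\om}\big(\widetilde{T}:\A_{0}w+\Div\widetilde{T}\cdot w\big)
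=-\int_{\om^{c}}\big(\widetilde{T}:\A_{0}u+\Div\widetilde{T}\cdot u\big)\leq cI|u|_{1,\om^{c}}.$$
By Korn's and Sobolev's inequalities on $\rt$ we obtain
$|u|_{\mathsf{L}^{6}(\om^{c})}\leq c|w|_{\Hs^{1}(\rt)}\leq c|u|_{1,\om^{c}}$.

\emph{Step 2: passage to one side.}
Let $y$ belong to a compact and relatively open subset of $\ga\cap D$.
As $D\cong S^{2}\times[0,1)$, all groups $H^{p}_{c}(D)$ vanish.
The Mayer--Vietoris sequence shows that
$$H^{0}_{c}(\ol{\om}\cap D)\oplus H^{0}_{c}(\om^{c}\cap D)\to H^{0}_{c}(\ga\cap D)$$
is onto. Hence, for one of the two choices of $O$,
the point $y$ lies in a compact and relatively open subset $W$ of $\ol{O}\cap D$.
Choose $\eta\in\Ci_{c}(B(x,R_{0}))$ with $0\leq\eta\leq1$
which equals one near $W$ and zero near $\ol{O}\setminus(B(x,r)\cup W)$.

\emph{Step 3: comparison of volumes.}
Let $\chi$ be a standard cut-off function supported in $B(x,2r)$ and equal to one on $B(x,r)$.
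Then \eqref{sob} for $\eta(1-\chi)$ gives $|(O\cap W)\setminus B(x,2r)|\leq cr^{3}$.

We may assume $s:=|y-x|/2\geq2r$. For a lower bound we use the usual measure density iteration, cf.~\cite{HKT}.
Put $s_{i}:=s(1+2^{-i})/2$ and $t_{i}:=s^{-3}|O\cap W\cap B(y,s_{i})|$.
Inequality \eqref{sob} for $\eta$ times a cut-off function between $B(y,s_{i+1})$ and $B(y,s_{i})$
yields $t_{i+1}\leq c\,64^{i}t_{i}^{3}$.
If $8ct_{0}^{2}\leq1$, induction gives $t_{i}\leq8^{-i}t_{0}\to0$.
But $O\cap W\cap B(y,s/2)$ has positive measure,
since $W$ is a neighbourhood of $y$ in $\ol{O}$ and $y\in\p\om=\p(\rt\setminus\ol{\om})$.
So $t_{0}\geq1/c$. Together with the upper bound this shows $s\leq cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:char}]
Under (i) all four pairs $(\om,\Sigma)$ are LLC pairs, so Corollary \ref{cor:deco} gives (ii).
It remains to deduce (i) from (ii').

For $\ga$ we use a standard argument for surfaces, cf.~\cite{BK}.
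Let $x\in\ga$, and let $C$ be the component of $x$ in $\ga\cap\ol{B}(x,c_{1}r)$.
It contains $\ga\cap B(x,r)$ by Lemma \ref{lem:bt}.
For small $r$, uniformly in $x$, it lies in a chart $\Delta\cong\reals^{2}$ of $\ga$ with diameter less than $R_{0}$.
Let $\widehat{C}$ be the union of $C$ and the relatively compact components of $\Delta\setminus C$.
Then $\widehat{C}\setminus B(x,2c_{1}r)$ is compact and relatively open in $\ga\setminus B(x,2c_{1}r)$.
Lemma \ref{lem:tent} gives $\widehat{C}\subset B(x,2c_{1}c_{2}r)$.
Being a non-separating plane continuum, $\widehat{C}$ has arbitrarily small neighbourhoods which are discs.
So $\ga\cap B(x,r)$ lies in a disc inside $\ga\cap B(x,2c_{1}c_{2}r)$, and $\ga$ is LLC.

Now let $x\in\gamma$ and $B=B(x,r)$.
Boundaries of manifolds have collars, so we have the Mayer--Vietoris sequence
$$H_{1}(\ga\cap B)\to\widetilde{H}_{0}(\gamma\cap B)
\to\widetilde{H}_{0}(\ol{\gat}\cap B)\oplus\widetilde{H}_{0}(\ol{\gan}\cap B).$$
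For small $r$, both outer groups are mapped to zero when $r$ is multiplied by a fixed constant.
For the first group we have just shown this.
For the last one it follows from Lemma \ref{lem:bt}, as surfaces are locally path connected.
Hence $\gamma\cap B(x,r)$ lies in one component of $\gamma\cap B(x,cr)$.
For small $r$ this component is an arc. So $\gamma$ is LLC.
\end{proof}

\subsection{Dirichlet/Neumann Fields}

For strong Lipschitz pairs, the dimension of the Dirichlet/Neumann fields
is finite and independent of $\eps$ and of the Sobolev order by \cite{PS2}. We can now compute it.

\begin{theo}[cohomology groups]
\label{theo:coho}
Let $(\om,\gat)$ be an LLC pair. For $q=0,\dots,3$ and $k\geq0$
$$\mathcal{H}^{q}_{\gat,\gan,\eps}(\om)
\cong\frac{N(\A_{q,\gat})\cap\Hs^{k}_{\gat}(\om)}{\A_{q-1}\Hs^{k,k}_{\gat}(\A_{q-1},\om)}
\cong H^{q}(\ol{\om},\ol{\gat})\otimes\RM.$$
In particular, $\dim\mathcal{H}^{q}_{\gat,\gan,\eps}(\om)=6\dim H^{q}(\ol{\om},\ol{\gat})$.
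Every class has a representative in $\Ci_{\gat}(\om)$.
\end{theo}

\begin{proof}
By Theorem \ref{theo:fat}, the first space is isomorphic to the cohomology
of the complex of the spaces $\Hs_{\gat}(\A_{q},\om)$.
Consider its subcomplex formed by the spaces $\Hs^{k,k}_{\gat}(\A_{q},\om)$, and the subcomplex
\begin{align}
\label{sobcomplex}
\Hs^{4}_{\gat}(\om)\to\Hs^{3}_{\gat}(\om)\to\Hs^{1}_{\gat}(\om)\to\Lt(\om).
\end{align}
Let $N\geq\max\{k,4\}$. Then $\cK$ maps into both subcomplexes, and $\cP$ preserves them.
By \eqref{hom}, $\cK$ is a homotopy inverse of both inclusions.
It also provides the smooth representatives. So it remains to compute the cohomology of \eqref{sobcomplex}.

For relatively open $W\subset\ol{\om}$, let $\mathcal{E}^{q}(W)$ consist of the fields $u$ on $W\cap\om$
such that $\chi u$ lies in the $q$-th space of \eqref{sobcomplex}
for all $\chi\in\Ci_{c}(\rt)$ whose support meets $\ol{\om}$ only in $W$.
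This defines a complex of fine sheaves on $\ol{\om}$ with global sections \eqref{sobcomplex}.

A closed germ at $x\in\ol{\om}$ is represented by a global section $u$ with $\A_{q}u=0$ near $x$.
For large $J$, Theorem \ref{theo:smooth} (i) shows that $\cP\A_{q}u$ and $\cK\A_{q}u$ vanish near $x$.
So $u=\cK u+\A_{q-1}\cP u$ near $x$.
By Theorem \ref{theo:smooth} (ii), the smooth field $\cK u$ is closed in a full ball around $x$.
If $x\in\ol{\gat}$, it vanishes near $x$.
Otherwise it is a rigid motion near $x$ for $q=0$, and it has a smooth local potential for $q\geq1$.
Thus $\mathcal{E}$ is a fine resolution of the constant sheaf $\RM$ on $\ol{\om}\setminus\ol{\gat}$, extended by zero.
The cohomology of its global sections is therefore $H^{q}(\ol{\om},\ol{\gat})\otimes\RM$.
\end{proof}

\appendix

\section{Elementary Formulas}

\begin{lem}[elementary formulas]
\label{lem:formulas}
\mbox{}
\begin{itemize}
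\item[\bf(i)]
If $S=\symGrad v$, then $\p_{i}\p_{k}v_{l}=\p_{i}S_{kl}+\p_{k}S_{il}-\p_{l}S_{ik}$.
\item[\bf(ii)]
The operator $\Pi^{N}_{z}$ from \eqref{taylor} is a projection onto $\Pol_{N}$,
and $\p^{\beta}\Pi_{z}^{N}=\Pi_{z}^{N-|\beta|}\p^{\beta}$.
Here $\Pi_{z}^{N}=0$ and $\Pol_{N}=\{0\}$ for $N<0$.
\item[\bf(iii)]
Let $\Lambda=\diag(a,a,b)$ with $0<b\leq a$. For a field $u$ of degree $q$ put $\tau u:=W_{q}(u\circ\Lambda)$, where
$$W_{0}v:=\Lambda v,\quad
W_{1}S:=\Lambda S\Lambda,\quad
W_{2}T:=(\det\Lambda)^{2}\Lambda^{-1}T\Lambda^{-1},\quad
W_{3}v:=(\det\Lambda)^{2}\Lambda^{-1}v.$$
Then $\A_{q}\tau=\tau\A_{q}$. The operator norms are
\begin{align}
\label{weights}
\begin{array}{c|cccc}
q&0&1&2&3\\\hline
|W_{q}|&a&a^{2}&a^{4}&a^{4}b\\
|W_{q}^{-1}|&b^{-1}&b^{-2}&a^{-2}b^{-2}&a^{-3}b^{-2}
\end{array}
\end{align}
\end{itemize}
\end{lem}

\begin{proof}
(i) follows by inserting $2S_{kl}=\p_{k}v_{l}+\p_{l}v_{k}$.
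(ii) holds for the Taylor polynomial at each point $y$, hence for the average.
For $q=0,2$, (iii) is the chain rule. For $q=1$ use in addition
$(\RotRott S)_{mn}=\sum\epsilon_{mij}\epsilon_{nkl}\p_{i}\p_{k}S_{jl}$,
where $\epsilon$ is the Levi-Civita symbol,
and $\Lambda_{ii}\Lambda_{jj}=\det\Lambda/\Lambda_{mm}$ whenever $\epsilon_{mij}\neq0$.
Each $W_{q}$ acts diagonally on the components, which gives \eqref{weights}.
\end{proof}

\end{document}
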